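# The chromatic index of a random uniform hypergraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k\ge3$. We prove that for every $p=p(n)\in[0,1]$, the binomial random $k$-uniform hypergraph $H$ satisfies $\chi'(H)=\max\{\Delta(H),\lceil e(H)/\lfloor n/k\rfloor\rceil\}$ with high probability. In particular, if $k\mid n$ then $H$ is Class 1 for every $p$, which answers a question of Chatterjee, Ferber, Sales and Shurman. If $k\nmid n$, we find the sharp threshold at which $H$ ceases to be Class 1.

## 1. Introduction

Fix $k\ge3$, let $V=[n]$, and write $n=km+r$ with $0\le r<k$. The chromatic index $\chi'(H)$ of a $k$-graph $H$ on $V$ is the least number of matchings that partition its edges. A matching has at most $m$ edges, so
$$\chi'(H)\ge q(H):=\max\{\Delta(H),\lceil e(H)/m\rceil\}.$$
We call $H$ *Class 1* if $\chi'(H)=\Delta(H)$. Let $H^{(k)}_{n,p}$ be the binomial random $k$-graph. "Whp" means with probability tending to 1 as $n\to\infty$.

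**Previous results.** Erdős and Wilson [7] proved that almost all graphs are Class 1. For $k\ge3$, nibble methods give $\chi'=(1+o(1))\Delta$ when codegrees are small [9, 11, 13, 15].

The best previous exact result for random hypergraphs is due to Chatterjee, Ferber, Sales and Shurman [3]: $H^{(3)}_{n,p}$ is whp Class 1 for $n^{-2/3-1/200}\le p\le0.99$. They announce an extension, still for $k=3$, down to $p=\operatorname{polylog}(n)/n$. For $k\ge4$ they show that $H^{(k)}_{n,p}$ is whp not Class 1 if $k\nmid n$ and $p\ge C\log n/n^{k-3}$. They ask for which $p$ it is Class 1 when $k\mid n$.

Among deterministic results, Baranyai [2] decomposed the complete $k$-graph into perfect matchings when $k\mid n$. Cheng, Glock and Lane [5] recently extended this to regular $k$-graphs of minimum $(k-1)$-degree at least $(1/2+o(1))n$.

**New results.** We determine the chromatic index for every uniformity $k\ge3$, every residue of $n$ and every density.

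**Theorem 1.** *Fix $k\ge3$ and let $p=p(n)\in[0,1]$ be arbitrary. Then $H\sim H^{(k)}_{n,p}$ whp satisfies*
$$\chi'(H)=\max\left\{\Delta(H),\left\lceil\frac{e(H)}{\lfloor n/k\rfloor}\right\rceil\right\}.$$

**Corollary 2.** *If $k\mid n$, then $H$ is whp Class 1, for every $p$. If $k\nmid n$, put*
$$\Lambda=\frac{p}{1-p}\cdot\frac{r^2n^{k-3}}{2(k-1)!\log n}\in[0,\infty].$$
*Then $H$ is whp Class 1 if $\limsup\Lambda<1$, and whp not Class 1 if $\liminf\Lambda>1$.*

For $k=3$ and $3\nmid n$, the transition is therefore at $1-p\sim r^2/(4\log n)$.

**Method.** Let $D=p\binom{n-1}{k-1}$. We repeatedly take almost perfect matchings from a Molloy–Reed colouring and extend them using a sparse random layer of $H$. This step uses the online sprinkling of Ferber and Vu [8].

For $D\ge n^{1.1}$ there are two further ingredients. First, the reserved layers are coloured in advance, so that unused layers leave no remainder. Second, a single absorber handles every possible remainder of polylogarithmic degree. It is built from signed relations, in the spirit of the integral decompositions used for designs [12].

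For $D\le n^{1.1}$ we finish by recolouring near the vertices of largest degree, adapting [3, Proposition 10.1]. No result of [3] is assumed.

**Conventions.** Throughout, $n$ is large and implicit constants may depend on $k$. We write $\Delta_2$ for the maximum codegree of a pair of vertices. In multigraphs, edges are counted with multiplicity. By passing to subsequences, we may assume that in each case distinction on the parameters one case holds for all $n$.

## 2. Tools

We use the bound
$$\Pr(|X-\mathbb EX|\ge z)\le2\exp\left(-\frac{z^2}{4\mathbb EX+2z}\right).\tag{1}$$
It holds for Poisson variables and for sums of independent $[0,1]$-valued variables. By [4, Proposition 1.1], it also holds for $X=\sum_i a_{i\pi(i)}$, where $a_{ij}\in[0,1]$ and $\pi$ is a uniform permutation.

Put $\beta=1/(k+2)$.

**Lemma 3.** *If $x\ge1$ and $d/x$ is sufficiently large in terms of $k$, then every $k$-multigraph with $\Delta\le d$ and $\Delta_2\le x$ has $\chi'\le d+d^{1-\beta}x^\beta$.*

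*Proof.* Molloy and Reed [13] proved $\chi'\le d+O_k\big(d(d/x)^{-1/k}\log^4(d/x)\big)$ for $k$-graphs under these assumptions. Add a new private vertex to each edge and apply their theorem in uniformity $k+1$. ∎

The next lemma is a quantitative form of the Johansson–Kahn–Vu theorem [10]. Its proof is the fragmentation argument of [1, 16, 17], with the minimal fragments of Park and Pham [14]. Write $\nu$ for the matching number.

**Lemma 4.** *There is $C=C(k)$ such that the following holds for integers $u\ge k$ and $h\ge1$. If $G$ contains each $k$-subset of a $u$-set independently with probability at least $Chu^{1-k}$, then*
$$\mathbb E\big[\lfloor u/k\rfloor-\nu(G)\big]\le2^{-h}u/k+1/4.$$

*Proof.* Call a random subset $A$ of a finite set *$\kappa$-spread* if $\Pr(S\subseteq A)\le\kappa^{|S|}$ for all $S$. Given such an $A$, let $W$ be an independent binomial random set of density $2^{10}\kappa$. Let $A^*$ be a smallest set of the form $A'\setminus W$, where $A'$ is a possible value of $A$ with $|A'|=|A|$ and $A'\subseteq A\cup W$. Then $A^*\subseteq A$.

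Fix $\ell/2<j\le\ell$. Consider the pairs $(W_0,S)$ that occur as $(W,A^*)$ with $|A|=\ell$ and $|A^*|=j$. The set $Y=W_0\cup S$ contains a possible value of $A$ of size $\ell$. Choose one, $A_Y$, depending only on $Y$. Minimality forces $S\subseteq A_Y$, so at most $\binom\ell j$ pairs give the same $Y$. Each pair has probability at most
$$\Pr(W=W_0)\kappa^j\le2^{-10j}\Pr(W=Y).$$
Summing over $Y$ and $j$ gives $\Pr(|A|=\ell,\ |A^*|>\ell/2)\le16^{-\ell}$. Hence $\mathbb E|A^*|\le\frac12\mathbb E|A|+\frac18$.

Conditional on $W$, the set $A^*\subseteq A$ is again $\kappa$-spread, so we can iterate. The union of $h$ independent copies of $W$ thus contains some possible value of $A$, apart from a set of expected size at most $2^{-h}\mathbb E|A|+1/4$.

Finally, a uniform maximum matching of the complete $k$-graph on $u$ vertices contains a given $j$-edge matching with probability
$$\frac{(\lfloor u/k\rfloor)_j\,k!^j}{(u)_{kj}}\le\big(e^k(k-1)!\,u^{1-k}\big)^j.$$
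Here $(u)_i\ge(u/e)^i$ is the falling factorial. Take $C=2^{10}e^k(k-1)!$. ∎

The *load* of a sequence of sets $U_j\subseteq V$ is
$$\max_{e\in\binom Vk}\ \sum_{j:\,e\subseteq U_j}(n/|U_j|)^{k-1}.$$
In both ranges of $D$ we use parameters satisfying
$$\varepsilon=o(1),\qquad\delta=\varepsilon^{k+1},\qquad\theta=\delta^{k+2},\qquad t\in\mathbb N,\quad\theta^{-2}\log n\le t\le n.\tag{2}$$

**Lemma 5.** *Assume (2) and let $d\ge t$. Let $R$ be a $k$-multigraph on $V$ with all degrees in $[(1-\delta)d,d]$ and with $\Delta_2(R)\le\theta d$. Let $Z_1,\dots,Z_t\subseteq V$ have size less than $k$, with no vertex in more than $\delta t$ of them. Then there are edge-disjoint matchings $M_1,\dots,M_t\subseteq R$, with $M_j$ avoiding $Z_j$, such that:*

1. *the sets $U_j=V\setminus(Z_j\cup V(M_j))$ have size at least $\varepsilon n/2$ and load at most $2^k\varepsilon t$;*
2. *$\Delta_2(R\setminus\bigcup_jM_j)\le\theta(d-t+3\varepsilon t)$.*

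*Proof.* By Lemma 3, partition $R$ into $\lfloor(1+\delta)d\rfloor$ possibly empty matchings. Choose a uniform sequence of $t$ distinct classes. Let $C_j$ be the $j$th class with its edges meeting $Z_j$ removed.

If $v\notin Z_j$, then $C_j$ covers $v$ with probability at least $(1-\delta-k\theta)/(1+\delta)\ge1-3\delta$. So the expected number of $C_j$ missing $v$ is at most $4\delta t$.

For a pair of codegree $x$, let $y$ count the edges of $\bigcup C_j$ containing it. Each edge meets at most $k\delta t$ of the $Z_j$, so $\mathbb Ey=xt/d+O(\delta\theta t)$.

By the permutation form of (1) and a union bound, we can fix the $C_j$ so that each vertex is missed at most $5\delta t$ times and each pair has $|y-xt/d|\le\varepsilon\theta t$.

Obtain $M_j$ by deleting each edge of $C_j$ independently with probability $\varepsilon$. Fix a $k$-set $e$. For all but $5k\delta t+k^2\theta t=o(\varepsilon^kt)$ indices $j$, its vertices lie in $k$ distinct edges of $C_j$. For those $j$ we have $\Pr(e\subseteq U_j)=\varepsilon^k$. Hence (1) shows that whp:

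- every $k$-set lies in at most $2\varepsilon^kt$ of the $U_j$;
- every $U_j$ has size at least $\varepsilon n/2$;
- every pair lies in at most $2\varepsilon\theta t$ deleted edges.

The first two statements give (1.) of the lemma. By the third, a pair of codegree $x\le\theta d$ has remaining codegree at most $x(1-t/d)+3\varepsilon\theta t$, which gives (2.). ∎

## 3. An absorber for all sparse remainders

Let $L=\lceil\log n\rceil$. A *tile* is a subset of $V$ whose size is divisible by $k$ and is at least $n/L^9$. Later each tile will be replaced by a perfect matching on it.

A *$d$-leftover* is a multiset of $dm$ $k$-sets and $d$ $r$-sets that covers every vertex exactly $d$ times. When $r=0$ the $r$-sets are empty, and we allow an empty part in a partition.

**Lemma 6.** *Let $1\le d\le L^{O(1)}$ and $q_0\ge n^{1.05}$. Let $Z_1,\dots,Z_{q_0}$ be $r$-sets, with no vertex in more than $q_0L^4/n$ of them. There is a multiset $\mathcal T$ of $O(q_0)$ tiles such that, for every $d$-leftover $\mathcal R$, the multiset*
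$$\mathcal R+\mathcal T+\{Z_1,\dots,Z_{q_0}\}$$
*splits into $q_0+d$ partitions of $V$.*

Since $d$-leftovers exist, it follows that $\mathcal T+\{Z_1,\dots,Z_{q_0}\}$ covers every vertex exactly $q_0$ times.

*Proof.* For each $\mathcal R$ we construct $q_0+d$ partitions of $V$. They use each member of $\mathcal R$ and each $Z_i$ once, and their other parts are tiles. We then check that the multiset of tiles does not depend on $\mathcal R$.

Choose $b=n/L^6+O(1)$ with $b\equiv1\pmod k$. Call a set *small* if it has size $O(b)$. All congruences below are modulo $k$.

**Step 1: trades.** We use formal integer combinations of symbols $[T]$, where $T$ is a tile. Define a linear map $\partial$ by $\partial[T]=\mathbf 1_T$. A *trade on $Q$* is an expression
$$\sum_{T\in\mathcal P}[T]-\sum_{T\in\mathcal P'}[T],$$
where $\mathcal P$ and $\mathcal P'$ are partitions of $Q$ into $O(1)$ tiles. A *relation* is a signed sum of $O(1)$ small tiles that lies in the kernel of $\partial$.

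*Claim. Every relation is a sum of $O(1)$ trades on small sets.*

Write the relation as $\sum[T_i]-\sum[T'_j]$. Each atom $A$ of the Venn diagram of these tiles lies in the same number $c_A$ of tiles on the two sides. For each nonempty atom with $c_A>0$, choose sets $A^1,\dots,A^{c_A},C_A$ of sizes in $[b,b+k]$, with $|A^s|\equiv|A|\equiv-|C_A|$. Choose all these sets disjoint from each other and from the original tiles.

On each side, replace $A$ by $A^s$ in the $s$th tile containing $A$. Do this one replacement at a time. A replacement turns a tile $Y\cup A$ into a tile $Y\cup A^s$, and
$$[Y\cup A]+[A^s\cup C_A]-[Y\cup A^s]-[A\cup C_A]$$
is a trade. The terms involving $C_A$ cancel between the two sides. After all replacements, both sides are partitions of $\bigcup_{A,s}A^s$, so their difference is one more trade. This proves the claim.

**Step 2: the relations we need.** A *frame* is a tuple $F=(B_1,\dots,B_k)$ of disjoint $b$-sets, called *blocks*. A given $k$-tuple of distinct vertices lies in $B_1\times\dots\times B_k$ with probability at least $(b/n)^k$ when $F$ is random. So we can fix $\Phi\le L^{6k+2}$ frames that cover all such tuples. Put
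$$Q_F=B_1\cup\dots\cup B_k,\qquad S_F=B_1\cup\dots\cup B_r.$$

Fix a small set $K\supseteq Z_1\cup\dots\cup Z_{d\Phi}$ with $|K|\ge2b$ and $|K|\equiv r$. For each frame fix a small set $K_F\supseteq K\cup Q_F$ with $|K_F|\equiv r$ and $|K_F|\ge|K\cup Q_F|+b$. Then
$$\zeta_F=[V\setminus K]-[V\setminus K_F]-[K_F\setminus K]$$
is a trade on $V\setminus K$.

Fix a vertex $v_0$. For each $v\in V$, choose a $(b-2)$-set $C_v$ avoiding $v$ and $v_0$. For blocks $B\ni v$, put
$$\tau_v=[C_v\cup\{v\}]-[C_v\cup\{v_0\}],\qquad\pi_{B,v}=[B\setminus\{v\}]+\tau_v.$$
Then $\partial\pi_{B,v}=\mathbf 1_B-\mathbf 1_{\{v_0\}}$ does not depend on $v$. For each block $B$, let $\pi_B$ be one fixed $\pi_{B,v}$. For each frame put
$$\alpha_F=\sum_{i\le k}\pi_{B_i}-[Q_F],\qquad\gamma_F=\sum_{i\le r}\pi_{B_i}+[K_F\setminus S_F]-[K_F\setminus K].$$
Neither $\partial\alpha_F=-k\mathbf 1_{\{v_0\}}$ nor $\partial\gamma_F=\mathbf 1_K-r\mathbf 1_{\{v_0\}}$ depends on $F$. Let $\alpha$ be one fixed $\alpha_F$ and $\gamma$ one fixed $\gamma_F$. Then all the expressions
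$$\pi_B-\pi_{B,v},\qquad\alpha-\alpha_F,\qquad\gamma-\gamma_F$$
are relations.

**Step 3: the initial partitions.** To *install* a partition $\mathcal P'$ of a set $Q$, choose an unused index $i\le q_0$ with $Z_i\cap Q=\emptyset$. Then form the partition of $V$ consisting of $Z_i$, the parts of $\mathcal P'$, and $V\setminus(Q\cup Z_i)$. This last part will always be a tile.

A *switch* for a trade is an installed copy of its negative side $\mathcal P'$. *Flipping* the switch replaces $\mathcal P'$ by $\mathcal P$. This adds the trade to the formal sum of all tiles in use. By the claim, a switch for a relation can be assembled from $O(1)$ switches for trades on small sets.

Install the following:

1. for each frame, $d$ switches for $\zeta_F$, using the indices $1,\dots,d\Phi$;
2. for each frame, $dm$ copies of the one-part partition $\{Q_F\}$;
3. for each frame, $dm$ switches for $\alpha-\alpha_F$ and $d$ switches for $\gamma-\gamma_F$;
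4. for each block $B$ and each $v\in B$, $d$ switches for $\pi_B-\pi_{B,v}$.

Item 1 is possible by the choice of $K$. In total we need $O(nd\Phi)=o(q_0)$ indices, and a small set meets only $O(q_0/L^2)$ of the $Z_i$. So the other items can be installed greedily.

For each index still unused, take the partition $\{Z_i,V\setminus Z_i\}$. We now have $q_0$ partitions. Let $\mathcal T_0$ be the formal sum of their tiles.

**Step 4: inserting $\mathcal R$.** For each $k$-set $e=\{v_1,\dots,v_k\}$ of $\mathcal R$, choose a frame $F$ with $v_i\in B_i$ for all $i$. Replace an installed copy of $Q_F$ from item 2 by $e$ and the tiles $B_i\setminus\{v_i\}$. Flip a new switch for each $\pi_{B_i}-\pi_{B_i,v_i}$, and one for $\alpha-\alpha_F$. The sum of the tiles changes by
$$\alpha-\sum_{v\in e}\tau_v.$$

For each $r$-set $Z=\{v_1,\dots,v_r\}$ of $\mathcal R$, choose a frame $F$ with $v_i\in B_i$ for $i\le r$. Create a new partition of $V$ with parts
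$$Z,\qquad B_i\setminus\{v_i\}\ \ (i\le r),\qquad K_F\setminus S_F,\qquad V\setminus K_F.$$
Flip a new switch for $\zeta_F$, one for each $\pi_{B_i}-\pi_{B_i,v_i}$ with $i\le r$, and one for $\gamma-\gamma_F$. The sum of the tiles changes by
$$[V\setminus K]+\gamma-\sum_{v\in Z}\tau_v.$$

Every vertex lies in exactly $d$ members of $\mathcal R$. So there are enough switches, and the final sum of the tiles is
$$\mathcal T=\mathcal T_0+dm\,\alpha+d\big([V\setminus K]+\gamma\big)-d\sum_{v\in V}\tau_v.$$
This does not depend on $\mathcal R$. It is a multiset of size $O(q_0)$, because it lists the tiles of $q_0+d$ partitions with $O(1)$ parts each. ∎

## 4. Proof of Theorem 1 when $D\ge n^{1.1}$

Write $q=q(H)$ and $w=\sqrt{D(1-p)}$. Apply (1) to $H$ or to its complement. Whp all degrees are $D+O((w+1)L)$, and $\Delta_2(H)=O(D/n)$. Hence $q=(1+o(1))D$, and the *deficiencies* $f(v)=q-d_H(v)\ge0$ are all $O(D/n+\sqrt D\,L)$.

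### 4.1. Prescribing the uncovered vertices

Suppose first that $r=0$ and $w=O(1)$. The complement of $H$ then has bounded expected degree, so by the second moment method it whp has an isolated vertex. Thus $\Delta(H)=\binom{n-1}{k-1}$, and Baranyai's theorem gives $\chi'(H)=\Delta(H)$.

In all other cases, the average deficiency $\bar f$ is whp $\Omega((w+1)/L)$:

- If $r>0$ and $w=O(1)$, then $\bar f\ge qr/n\ge1$.
- If $w\to\infty$, then $d_H(u)-d_H(v)$ is a difference of two independent, identically distributed binomials of variance $(1+o(1))w^2$. By the central limit theorem, $\Pr(|d_H(u)-d_H(v)|\le w/L)=o(1)$. By Markov's inequality, whp at least half of $\lfloor n/2\rfloor$ fixed disjoint pairs satisfy $f(u)+f(v)\ge w/L$.

It follows that $f_{\max}\le\bar f+O((w+1)L)\le L^3\bar f$.

List each vertex $v$ exactly $f(v)$ times, with equal symbols consecutive. Write this list row by row into an array with $f_{\max}$ columns, and read it out column by column. Equal symbols lie in different columns and in the same or adjacent rows. In the resulting sequence they are therefore at least $\lfloor n/L^3\rfloor-1$ positions apart.

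The sequence has length $qr+k(qm-e(H))$. Cut it into consecutive $r$-sets $Z_1,\dots,Z_q$, followed by $qm-e(H)$ $k$-sets. Add these $k$-sets to $H$ as dummy edges, obtaining a multigraph $\widehat H$. Then
$$d_{\widehat H}(v)+|\{i\le q:v\in Z_i\}|=q\quad(v\in V),\qquad\Delta_2(\widehat H)=O(D/n+\sqrt D\,L).\tag{3}$$
It suffices to partition $\widehat H$ into $q$ matchings.

### 4.2. Layers

Take $\varepsilon=L^{-8}$ and define $\delta,\theta$ by (2). Put
$$t=\theta^{-2}L,\qquad g=t/L^4,\qquad N=\lceil10D/t\rceil.$$
Both $t$ and $g$ are powers of $L$, and $g\mid t$.

A *batch* is a sequence of at most $t$ tiles. A $k$-graph *serves* the batch $(U_j)$ if it contains edge-disjoint perfect matchings of the sets $U_j$.

Let $\lambda=L^{O(1)}$ and $p_\lambda=\lambda L^3n^{1-k}$. We claim that $H^{(k)}_{n,p_\lambda}$ serves any fixed batch of load at most $\lambda$ with probability at least $1/2$.

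To see this, take independent binomial $k$-graphs $W_j$ on $U_j$ of density $L^3|U_j|^{1-k}$. Their union has independent edges, each of probability at most $p_\lambda$, so it can be coupled inside $H^{(k)}_{n,p_\lambda}$. The probability that two of the $W_j$ share an edge is at most $n^kp_\lambda^2=o(1)$, since $k\ge3$. Each $W_j$ can be coupled to contain $L$ independent random $k$-graphs to which Lemma 4 applies with $h=\lceil\log_2(4n)\rceil$. Each of these has a perfect matching with probability at least $1/2$. Since $t2^{-L}=o(1)$, the claim follows.

Give the $k$-sets independent uniform labels in $[0,1]$, and let $H$ consist of those with label at most $p$. Use disjoint subintervals of $[0,p]$ to define edge-disjoint subgraphs of $H$:

- $N$ *thin layers* of density $p_\lambda$ with $\lambda=2^k\varepsilon t$;
- $8N$ *thick layers* of density $p_\lambda$ with $\lambda=3^kg$.

The intervals fit, since their total length is $O(NgL^3n^{1-k})=O(p/L)$. Whp the following hold.

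**(L1)** Every batch of load at most $2^k\varepsilon t$ is served by more than $N/4$ thin layers.

**(L2)** Every batch of load at most $3^kg$ is served by more than $2N$ thick layers.

**(L3)** Every layer has $\Delta_2\le L$, and every thin layer has maximum degree $O(g/L)$.

Indeed, the indicators recording which $k$-set lies in which layer are negatively associated. So are increasing functions of disjoint sets of them, and Chernoff bounds apply to negatively associated indicators [6]. Serving a fixed batch is an increasing property of a layer. Thus (L1) or (L2) fails for a fixed batch with probability at most $2e^{-N/16}$. There are at most $2^{n(t+1)}$ batches, and $nt=o(N)$.

For (L3), the degree bound follows from (1). A given pair has codegree at least $L$ in a given layer with probability at most $(L^{O(1)}/n)^L$.

The rest of this section is deterministic.

### 4.3. The absorber and the precoloured layers

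Choose $q_0\in[n^{1.05},n^{1.05}+g)$ with $g\mid q-q_0$. Split the colours $q_0+1,\dots,q$ into *groups* of $g$ consecutive colours. By the spacing in Section 4.1, the sets $Z_j$ within a group are pairwise disjoint. Also, no vertex lies in more than $q_0L^4/n$ of $Z_1,\dots,Z_{q_0}$.

Put $d_0=q-q_0-Ng=(1+o(1))D$. Let $d_*$ be the first term below $t$ in the sequence $d_0,\ d_0-(t-g),\ d_0-2(t-g),\dots$. Then $g\le d_*<t$.

Apply Lemma 6 with $d=d_*$ to get $\mathcal T$, and note that $|\mathcal T|<N$. A single tile has load at most $L^{9(k-1)}\le g$. By (L2), we can choose a perfect matching on each member of $\mathcal T$, each from a different thick layer. Let $A$ be the union of these matchings. Then
$$d_A(v)+|\{i\le q_0:v\in Z_i\}|=q_0\quad(v\in V).\tag{4}$$

Assign a different group to each thin layer $G$. Greedily colour $G$ with the $g$ colours of its group, so that class $j$ is a matching that avoids $Z_j$ and covers at most $n/2$ vertices. This is possible because the number of colours forbidden for an edge is at most
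$$k\Delta(G)+k+e(G)/\lfloor n/2k\rfloor=O(g/L).$$
The vertices of $V\setminus Z_j$ not covered by class $j$ form a tile of size at least $n/3$. These $g$ tiles have load at most $3^kg$. Serve them by a thick layer not used before. Fewer than $2N$ thick layers are used in all, so (L2) permits this.

We have extended each thin layer $G$ to a *package* $G^+\supseteq G$. It is an edge-disjoint union of perfect matchings of $V\setminus Z_j$, one for each colour $j$ in its group. By (L3), $\Delta_2(G^+)\le2L$. The packages and $A$ are pairwise edge-disjoint.

### 4.4. The iteration

We maintain a set $J$ of *open* colours, which is a union of groups, and write $d=|J|$. Every other colour $j>q_0$ is *closed* and has a perfect matching $P_j$ of $V\setminus Z_j$. These matchings are edge-disjoint and lie in $\widehat H\setminus A$.

Let $R$ consist of the edges of $\widehat H$ outside $A$ and the $P_j$. By (3) and (4),
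$$d_R(v)=d-|\{j\in J:v\in Z_j\}|\in[(1-1/g)d,\ d].\tag{5}$$
We also maintain $\Delta_2(R)\le\theta d$.

Initially the closed colours are those of the packages. Then $d=d_0$, and the codegree condition follows from (3).

While $d\ge t$, perform the following step.

1. Choose $t/g$ open groups. Since $1/g\le\delta$, Lemma 5 applies to $R$ and their $t$ sets $Z_j$. It gives matchings $M_j$ and a batch $(U_j)$ of load at most $2^k\varepsilon t$.
2. Choose a thin layer $G$ that serves this batch and was not chosen in an earlier step. There are at most $d_0/(t-g)<N/4$ steps, so (L1) provides one. Its package is still intact.
3. Uncolour $G^+$ and declare its $g$ colours open.
4. Close the $t$ chosen colours. Here $P_j$ is $M_j$ together with the perfect matching of $U_j$ supplied by $G$.

There are now $d-t+g$ open colours. The new remainder lies in $(R\setminus\bigcup M_j)\cup G^+$, so its codegree is at most
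$$\theta(d-t+3\varepsilon t)+2L\le\theta(d-t+g).$$
Here we used $\varepsilon t=g/L^4$ and $L=o(\theta g)$. The invariants are therefore preserved.

The process stops with $d=d_*$. By (5), the edges of $R$ and the sets $Z_j$ with $j\in J$ form a $d_*$-leftover. Take the partitions given by Lemma 6, replace each tile by its perfect matching, and discard the $r$-sets. This partitions $A\cup R$ into $q_0+d_*$ matchings. The closed colours supply the other $q-q_0-d_*$ matchings. Hence $\chi'(H)\le q$. ∎

## 5. Proof of Theorem 1 when $D\le n^{1.1}$

We show that $H$ is whp Class 1. This suffices, as $\Delta(H)\le q(H)\le\chi'(H)$.

If $D<1/\log n$, the expected number of Berge cycles is at most $\sum_{\ell\ge2}(kD)^\ell=o(1)$. An acyclic hypergraph is Class 1: colour each component outwards from a root.

Otherwise, let $H^*$ be the multigraph with independent Poisson edge multiplicities of mean $\mu=-\log(1-p)$. We obtain $H$ by keeping one copy of each edge. In this section, redefine $D=\mu\binom{n-1}{k-1}$, so that $1/\log n\le D\le2n^{1.1}$. Put
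$$\sigma=\sqrt{D\log n},\qquad x=\begin{cases}4,&D\le n^{1/2},\\ D^{1/4},&D>n^{1/2}.\end{cases}$$

Codegrees have mean at most $kD/n$, so whp $\Delta_2(H^*)\le x$.

If $D\le n^{1/10}$, then whp $H^*=H$, since $n^k\mu^2=o(1)$. If $D>n^{1/10}$, then whp no multiplicity exceeds 3, since $n^k\mu^4=o(1)$. Moreover, the number of repeated $k$-sets at a vertex is binomial with mean at most $D\mu=O(D^{1/5})$. In both cases, whp
$$\Delta(H^*\setminus H)\le D^{1/4}.\tag{6}$$

### 5.1. The vertices of largest degree

Let $\psi(z)=\int_0^z\log(1+u/D)\,du$. For $X\sim\mathrm{Po}(D)$, real $z\ge0$ and integers $j\ge D$, the Chernoff bound and Stirling's formula give
$$\Pr(X\ge D+z)\le e^{-\psi(z)},\qquad\Pr(X=j)=\Theta(j^{-1/2})e^{-\psi(j-D)}.\tag{7}$$
The upper bounds remain valid if the mean of $X$ is decreased. We also have
$$\frac{z^2}{2D+z}\le\psi(z)\le\min\Big\{\frac{z^2}{2D},\ z\log\Big(1+\frac zD\Big)\Big\},\qquad c\psi(z)\le\psi(cz)\le c^2\psi(z)\quad(c\ge1).$$

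Put $\eta=\beta/1000$, and define $\xi$ by $\psi(\xi)=(1-\eta)\log n$. The bounds above give $\xi\to\infty$ and $\sigma\le\xi=O(\sigma+\log n)$. Set
$$s=\begin{cases}\lfloor\eta\xi\rfloor,&D\le n^{1/10},\\ \lfloor\sqrt D\,n^{-15\eta}\rfloor,&D>n^{1/10}.\end{cases}$$
In both cases $s\le\eta\xi$ and $x+D^{1/4}=o(s)$. Write $\Delta=\Delta(H)$ and $B=\{v:d_H(v)>\Delta-s\}$.

**Lemma 7.** *Whp $D+(1-\eta)\xi\le\Delta\le D+3\xi$, and distinct vertices of $B$ are at distance at least 5 in $H$.*

*Proof.* The upper bound follows from (7), since $\psi(3\xi)\ge2\log n$.

For the lower bound, fix a set $S$ of $\lceil n^{1-\eta/2}\rceil$ vertices. For $v\in S$, let $X_v$ count the edges of $H^*$ that meet $S$ exactly in $v$. These are independent Poisson variables of mean $D'=(1-o(1))D$, with rate function $(D'/D)\psi(zD/D')$.

Sum the local estimate in (7) over the integers in $[D'+\xi,\ D'+\xi+\sqrt D+1]$. As $\sqrt D+1=o(\xi)$, this gives $\Pr(X_v\ge D'+\xi)\ge n^{-1+\eta-o(1)}$. So whp some $v\in S$ has $X_v\ge D'+\xi$.

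For the first such $v$, the rest of its degree is Poisson with mean $D-D'$, independently of $(X_u)_{u\in S}$. By Chebyshev's inequality it is whp at least $D-D'-o(\xi)$. With (6), this proves the lower bound.

Thus whp all vertices of $B$ have degree at least $D+(1-2\eta)\xi$. Put $a=D+(1-3\eta)\xi$, and note that $\psi(a-D)\ge(1-7\eta)\log n$.

Suppose $D\le n^{1/10}$. The expected number of paths with at most four edges is $O(n^{1.4})$. If both ends of such a path are in $B$, then each end lies in at least $a$ edges that are off the path and avoid the other end. These two counts are independent of each other and of the path. By (7), the expected number of such configurations is $O(n^{1.4-2+14\eta})=o(1)$.

Suppose $D>n^{1/10}$. For $u\ne v$, let $Y_u$ count the edges of $H^*$ containing $u$ but not $v$, and define $Y_v$ symmetrically. These variables are independent. If $u,v\in B$, then the codegree bound and (6) give $Y_u,Y_v\ge a$ and $|Y_u-Y_v|\le2s$. By (7), this has probability
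$$O(s/\sqrt D)\,n^{-2+14\eta}=O(n^{-2-\eta}).$$
So whp $|B|=1$. ∎

### 5.2. Removing almost perfect matchings

**Lemma 8.** *Suppose $D\ge(\log n)^{1+1/k}$. There is an integer $T\ge0$ with $0\le D-T\le\sigma(\log D)^{O(1)}$ such that whp $H$ contains $T$ edge-disjoint matchings, with each vertex missed by $O(\log n+D^{1/4})$ of them.*

*Proof.* Take $\varepsilon=(\log D)^{-2}$ and $t=\lceil\theta^{-2}\log n\rceil$ in (2). Put $d_*=\theta^{-3}\sigma\ge t$. If $D<d_*+t$, take $T=0$.

Otherwise, let $N=\lfloor(D-d_*)/t\rfloor$ and $T=Nt$, so that $d_*\le D-T\le2d_*$. Write $H^*=G_0+G_1+\dots+G_N$ as a sum of independent Poisson multigraphs. Here $G_0$ has expected degree $D-T$, and each other $G_i$ has expected degree $t$.

After $i$ steps, we will have exposed $G_0,\dots,G_i$ and chosen $it$ edge-disjoint matchings in their sum. Let $R_i$ be the rest of that sum. If $R_i$ fails the hypotheses of Lemma 5 with $d=(1+\delta/2)(D-T)$, stop and expose the remaining layers. Otherwise, apply the lemma with all $Z_j$ empty, obtaining $M_j$ and $U_j$ for $j\le t$.

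Put $h=\lceil\log_2D\rceil$. On each $U_j$, independently generate a Poisson multigraph $W_j$ with edge mean $2Ch|U_j|^{1-k}$. By the load bound and $h\varepsilon=o(1)$, the total mean at any $k$-set is at most
$$2^{k+1}Ch\varepsilon t\,n^{1-k}\le t\Big/\binom{n-1}{k-1}.$$
So we can generate $G_{i+1}$, with the correct conditional law, as $\sum_jW_j$ plus independent Poisson multiplicities. Extend $M_j$ by a uniformly chosen maximum matching of $W_j$. This completes the step.

By Lemma 4 and symmetry, a given vertex of $U_j$ remains uncovered with probability at most
$$2^{-h}+2k/|U_j|\le1/D+4k/(\varepsilon n),$$
conditionally on all earlier choices. The number of matchings missing a given vertex is therefore dominated by a binomial of mean at most $1+4kD/(\varepsilon n)=O(D^{1/4})$. By (1), whp it is $O(\log n+D^{1/4})$ for every vertex.

Also by (1), whp every degree in every $G_0+\dots+G_i$ equals $D-T+it+O(\sigma)$. On these events, all degrees in $R_i$ are $D-T+O(\sigma)$. We have $\sigma=o(\delta d_*)$, and whp $\Delta_2(R_i)\le x\le\theta d$. So whp the process never stops early.

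Finally, delete the edges of $H^*\setminus H$ from the matchings. By (6), this adds at most $D^{1/4}$ misses at each vertex. ∎

### 5.3. Completing the colouring

If $D\ge(\log n)^{1+1/k}$, take the matchings from Lemma 8, and let $y$ be the largest number of them that miss a single vertex. Otherwise, take $T=y=0$.

Each $b\in B$ lies in at least $\Delta-s-T\ge s$ edges outside the matchings. Reserve a set $E_b$ of exactly $s$ of these edges. After removing the matchings and all the $E_b$, the maximum degree is at most $d_1=\Delta-s-T+y$, and $d_1\ge s$. By Lemma 3, $H\setminus\bigcup_bE_b$ has a proper colouring with $\Delta-s+s'$ colours, where
$$s'=y+\lceil d_1^{1-\beta}x^\beta\rceil.$$

We claim that $s'=o(s)$.

- If $D<(\log n)^{1+1/k}$, then $D^{1-\beta}=o(\sigma)$. Hence $s'=O((D+3\xi)^{1-\beta})=o(\xi)=o(s)$.
- Otherwise, $d_1\le\sigma(\log D)^{O(1)}$, $x\le\sigma D^{-1/4}$ and $\log n\le\sigma D^{-1/(2k+2)}$. Hence $s'=O(\sigma D^{-\beta/5})$. This is $o(\xi)$, which suffices for $D\le n^{1/10}$. For $D>n^{1/10}$, it is $O(\sqrt{D\log n}\,n^{-\beta/50})=o(s)$, since $15\eta<\beta/50$.

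Call the colours used so far *old*, and introduce $s-s'$ *new* colours. There are now $\Delta$ colours in all.

Fix $b\in B$. At least $s'$ old colours are absent at $b$. Give $s'$ edges of $E_b$ distinct such colours, and uncolour the edges that now conflict with them. At most $(k-1)s'$ edges are uncoloured, and none of them contains $b$. Give the other $s-s'$ edges of $E_b$ distinct new colours.

Each uncoloured edge meets at most $kx$ edges of $E_b$. Since $s-s'>kx+(k-1)s'$, we can greedily give the uncoloured edges distinct new colours without conflict.

All edges altered for $b$ have their vertices within distance 2 of $b$. By Lemma 7, the alterations for different vertices of $B$ involve disjoint sets of vertices. We obtain a proper colouring of $H$ with $\Delta$ colours. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

Let $\bar d=ke(H)/n$. Then $q(H)=\Delta(H)$ if and only if
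$$\Delta(H)-\bar d\ge\frac{r\bar d}{n-r}.\tag{8}$$
This always holds when $r=0$, so assume $r>0$. Again let $D=p\binom{n-1}{k-1}$ and $w=\sqrt{D(1-p)}$.

If $D\le n^{1.1}$, then $\Lambda=o(1)$, and $H$ is whp Class 1 by Section 5. So assume $D\ge n^{1.1}$. The variable $\bar d$ has mean $D$ and variance $kw^2/n$. Hence whp $|\bar d-D|\le w$, and the right side of (8) is $(1+o(1))rD/n$.

If $w^2<n$, then $1-p<n^{-0.1}$ and $\Lambda\to\infty$. The left side of (8) is whp $O(\sqrt n\log n)=o(D/n)$, so (8) fails.

If $w^2\ge n$, then whp
$$\Delta(H)-D=(1+o(1))\,w\sqrt{2\log n}.$$
The upper bound follows from Bernstein's inequality and a union bound.

For the lower bound, fix any small $\eta>0$ and use the set $S$ and the variables $X_v$ from the proof of Lemma 7, now counted in $H$. They are independent binomials of variance $(1+o(1))w^2$. By the de Moivre–Laplace estimate, each exceeds its mean by $w\sqrt{2(1-\eta)\log n}$ with probability $n^{-1+\eta+o(1)}$. So whp one of them does. For the first such vertex, Chebyshev's inequality shows that the rest of its degree is whp within $w$ of its mean.

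Finally, $rD/n=(1+o(1))\sqrt\Lambda\cdot w\sqrt{2\log n}$. So whp (8) holds if $\limsup\Lambda<1$ and fails if $\liminf\Lambda>1$. Theorem 1 now gives the corollary. ∎

## References

1. R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, *Ann. of Math.* 194 (2021).
2. Zs. Baranyai, On the factorization of the complete uniform hypergraph, in *Infinite and Finite Sets*, North-Holland, 1975.
3. A. Chatterjee, A. Ferber, M. Sales and M. Shurman, Almost every 3-uniform hypergraph is Class 1, arXiv:2611.05622.
4. S. Chatterjee, Stein's method for concentration inequalities, *Probab. Theory Related Fields* 138 (2007).
5. Y. Cheng, S. Glock and A. Lane, On the factorization of Dirac hypergraphs, arXiv:2611.27781.
6. D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, *Random Structures Algorithms* 13 (1998).
7. P. Erdős and R. J. Wilson, On the chromatic index of almost all graphs, *J. Combin. Theory Ser. B* 23 (1977).
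8. A. Ferber and V. Vu, Packing perfect matchings in random hypergraphs, *Random Structures Algorithms* 52 (2018).
9. S. Gould and T. Kelly, Advancing the Rödl nibble: new bounds on matchings and the list chromatic index of hypergraphs, arXiv:2511.11375.
10. A. Johansson, J. Kahn and V. Vu, Factors in random graphs, *Random Structures Algorithms* 33 (2008).
11. D. Y. Kang, D. Kühn, A. Methuku and D. Osthus, New bounds on the size of nearly perfect matchings in almost regular hypergraphs, *J. London Math. Soc.* 108 (2023).
12. P. Keevash, The existence of designs, arXiv:1401.3665.
13. M. Molloy and B. Reed, Near-optimal list colorings, *Random Structures Algorithms* 17 (2000).
14. J. Park and H. T. Pham, A proof of the Kahn–Kalai conjecture, *J. Amer. Math. Soc.* 37 (2024).
15. N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, *J. Combin. Theory Ser. A* 51 (1989).
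16. A. Rao, Coding for sunflowers, *Discrete Analysis* (2020).
17. K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, *Ann. of Math.* 194 (2021).
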